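\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exa}[subsubsection]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ver}{\mathrm{Ver}_p}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}
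\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Tensor products of binary forms]{Tilting modules, tensor products of
binary forms \& the Clebsch--Gordan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=SL_2(K)$, where $K$ is algebraically closed of characteristic $p>0$,
and let $\nabla(a)$ be the module of binary forms of degree $a$. We decompose
an arbitrary tensor product of modules $\nabla(a)$ and their duals into
indecomposable summands, with no restriction on $p$, on the degrees, or on the
number of factors. We classify the summands, and obtain their multiplicities
from the classical Clebsch--Gordan coefficients by an explicit recursion.
Three applications follow. The first is a presentation of the representation
ring spanned by these summands. The second is the fusion rule for the summands
of dimension prime to $p$. The third is the classification of all $G$-modules
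$N$ for which $N\ot N^*$ is a tilting module.
\end{abstract}

\maketitle

\section*{Introduction}
Let $K$ be an algebraically closed field, $G=SL_2(K)$ and $E=K^2$. Let
$\nabla(a)=S^aE$ be the module of binary forms of degree $a$, let $\Delta(a)$
be its dual, and let $\chi(a)$ be their common character. In characteristic
$0$, the formula of Clebsch and Gordan decomposes every product
\begin{equation*}
M=\nabla(a_1)\ot\cdots\ot\nabla(a_k)\ot\Delta(a_{k+1})\ot\cdots\ot\Delta(a_d).
\tag{$*$}
\end{equation*}
In characteristic $p>0$ the character of $M$ is unchanged, but $M$ is in
general not semisimple. The \emph{modular Clebsch--Gordan problem} asks for the
indecomposable summands of $M$ and their multiplicities.

The answer is known for two factors. The module $\nabla(a)\ot\nabla(b)$ is an
injective polynomial $GL_2$-module, so its decomposition is governed by the
weight multiplicities of the simple modules (cf. \cite{do}); this case was
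worked out by Cavallin. In \cite{ma} it is decided when
$\nabla(a)\ot\Delta(b)$ is a tilting module, and Donkin and Martin \cite{d-m}
decompose $\nabla(a)\ot\Delta(b)$ for all $a,b$. (The corresponding problem for
two simple modules was solved by Doty and Henke \cite{d-h}.) If $M$ is a
tilting module, for instance if all $a_i<p$, then its decomposition can be read
off from its character (cf. \cite{do}). Gruber \cite{gr} has singled out one
``generic'' summand in tensor products of Weyl modules, for any simple group.
As far as we know, for three or more factors not even a list of the possible
summands has been available.

Here we solve the problem for all products $(*)$. Attach to $M$ the sequence
$w=(w_0,w_1,\dots)$ given by
$$w_s=\sum_{i\le k}\Big\lfloor \frac{a_i}{p^{s+1}}\Big\rfloor
-\sum_{i>k}\Big\lfloor \frac{a_i}{p^{s+1}}\Big\rfloor ,$$
and write $\ch M=\sum m_a\chi(a)$, so that the $m_a$ are the multiplicities in
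characteristic $0$. We construct indecomposable modules $T_w(b)$, $b\ge0$, and
prove (cf. Theorem \ref{main}) that
$$M\cong\bigoplus_{b\ge0}T_w(b)^{\oplus n_b},\qquad
n_b=\sum_{a\ge0}m_a\,P_w(a+1,b+1)\big|_{t=-1}.$$
The $P_w(\alpha,\beta)$ are Laurent polynomials in $t$, given by a recursion
with one step for each base $p$ digit of $\beta$. For $w=0$ the $T_w(b)$ are
the indecomposable tilting modules.

The method rests on the fact that $M\ot M^*$ is always a tilting module, even
when $M$ is not. Modules with this property are analogous to the
endo-permutation modules of Dade \cite{da}, and we borrow his idea of sorting
them into classes which form a group under the tensor product. Within one
class, a module is determined by its character. The proof runs as follows.

\medskip
$\bullet$\quad For every finitely supported sequence $w$ of integers we define
a category $\cT_w$ of modules. We show that $M\in\cT_w$, and that every module
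is represented by a bounded complex with terms in $\cT_w$ (cf. Proposition
\ref{classes}).

$\bullet$\quad We produce modules in $\cT_w$ from modules in $\cT_{w'}$, where
$w'=(w_1,w_2,\dots)$, by a Frobenius twist (cf. Proposition \ref{frob}).

$\bullet$\quad We show that exactly $p-1$ indecomposable modules in $\cT_w$ do
not arise in this way (cf. Proposition \ref{level0}). For this we reduce
complexes of tilting modules modulo the negligible ones, a device used in
\cite{gr}. The classification of the summands follows (cf. Theorem
\ref{classification}).

$\bullet$\quad We determine every term of the minimal complex which represents
$\nabla(a)$ or $\Delta(a)$ in $\cT_w$ (cf. Theorem \ref{recursion}).

$\bullet$\quad We obtain the multiplicities by taking Euler characteristics.

\medskip
There are three consequences.

$\bullet$\quad \textbf{A presentation for the representation ring} (cf. Theorem
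\ref{ring}). The summands of the products $(*)$ span the ring
$$\Z[x][y_1^{\pm1},y_2^{\pm1},\dots]\big/\big(\chi(p^s-1)(y_s-1),\ s\ge1\big).$$
This yields the tilting criterion of \cite{ma} for any number of factors.

$\bullet$\quad \textbf{The fusion rule} for the summands of dimension prime to
$p$ (cf. Proposition \ref{fusion}).

$\bullet$\quad \textbf{A converse} (cf. Theorem \ref{endo}). Every module $N$
such that $N\ot N^*$ is tilting lies in some $\cT_w$.

\medskip
In \S\ref{prelim} we collect what we need about tilting modules, the Frobenius
kernel and minimal complexes. In \S\ref{cat} we introduce the categories
$\cT_w$. In \S\ref{complex} we construct an exact complex $R$ which links the
modules $\nabla(a)$ and $\Delta(a)$. In \S\ref{mods} we classify the
indecomposable modules in $\cT_w$, and in \S\ref{formula} we prove the
multiplicity formula. The first two consequences are treated in \S\ref{appl},
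and the third in \S\ref{conv}.

\section{Preliminaries}\label{prelim}
From now on $K$ has characteristic $p>0$; the case $p=2$ is included. Modules
are rational $G$-modules, of finite dimension unless we say otherwise, and
$\Hom$, $\Ext$ are taken over $G$. Weights are identified with integers. We
write $L(a)$ for the simple module of highest weight $a$. Characters lie in
$\Z[x]$, where $x=z+z^{-1}$; thus $\chi(a)=z^a+z^{a-2}+\cdots+z^{-a}$ is monic
of degree $a$ in $x$. The Frobenius twist of a module or of a character is
denoted by a superscript $F$.

We use two elementary remarks freely. Any module $N$ is a summand of
$N\ot N^*\ot N$. If $p\nmid\dim N$, then $K$ is a summand of $N\ot N^*$.

\subsection{Tilting modules}
A \emph{good filtration} is a filtration with sections of the form
$\nabla(a)$. A module $T$ is \emph{tilting} if $T$ and $T^*$ have good
filtrations. Let $\cT$ be the category of tilting modules. For the following
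facts see \cite{do} and \cite[II.4, II.E]{ja}.

\head{Fact 1.} If $N$ has a good filtration, then $\Ext^i(\Delta(a),N)=0$ for
all $a$ and all $i>0$. Conversely, the vanishing for $i=1$ and all $a$ implies
that $N$ has a good filtration. The filtration can be chosen so that the
highest weights of the sections weakly increase from the bottom to the top.
The modules with a good filtration are closed under tensor products and
summands.

\head{Fact 2.} For each $b\ge0$ there is a unique indecomposable tilting module
$T(b)$ of highest weight $b$. It is self-dual, and it is a summand of
$E^{\ot b}$. For $b\le p-1$ we have $T(b)=\nabla(b)=\Delta(b)=L(b)$.

\medskip
The next lemma is known (cf. \cite{ma}).

\begin{lem}\label{key}
If $|a-b|\le1$, then $\nabla(a)\ot\Delta(b)$ is tilting.
\end{lem}

\begin{proof}
Let $B$ be a Borel subgroup with $\nabla(a)=\ind_B^GK_a$. By the tensor
identity, $\nabla(a)\ot\Delta(b)=\ind_B^G(K_a\ot\Delta(b))$. All weights $c$ of
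$K_a\ot\Delta(b)$ satisfy $c\ge-1$. For these, $R^1\ind_B^GK_c=0$, and
$\ind_B^GK_c$ is $\nabla(c)$ or $0$. So a composition series of the $B$-module
$K_a\ot\Delta(b)$ induces a good filtration. The dual module is
$\nabla(b)\ot\Delta(a)$, to which the same argument applies.
\end{proof}

\begin{lem}\label{bound}
Let all weights of $N$ be $\le a$, and let $T$ be tilting. Then
$\Ext^i(N,T)=\Ext^i(T,N)=0$ for $i>a/2$.
\end{lem}

\begin{proof}
By duality it suffices to treat $\Ext^i(N,T)$. We use induction on $a$, and may
suppose $N=L(a)$. The kernel $N_1$ of $\Delta(a)\to L(a)$ has weights
$\le a-2$, and is zero if $a\le1$. By Fact 1, $\Ext^i(L(a),T)$ is a quotient of
$\Ext^{i-1}(N_1,T)$, which vanishes for $i>a/2$.
\end{proof}

\head{Fact 3.} (cf. \cite{g-k,g-m}) The quotient of $\cT$ by the negligible
morphisms is a semisimple rigid tensor category $\Ver$. The quotient functor
$T\mapsto\overline T$ is full and monoidal, and it kills $T(b)$ for $b\ge p-1$.
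The simple objects are $\overline{L(0)},\dots,\overline{L(p-2)}$, and
$\overline{L(i)}\ot\overline{L(j)}$ is the sum of the $\overline{L(l)}$ with
\begin{equation}\label{verlinde}
|i-j|\le l\le\min(i+j,\,2p-4-i-j),\qquad l\equiv i+j\pmod 2 .
\end{equation}
In particular, a tensor product of non-zero objects of $\Ver$ is non-zero.

\subsection{The Frobenius kernel}
Let $G_1$ be the first Frobenius kernel of $G$. For $0\le r\le p-1$ put
$Q_r=T(p-1+r)$. Thus $Q_0=\St$ is the Steinberg module. Define a functor
$\sigma_r$ from modules to modules by
$$\sigma_r(N)^F=\Hom_{G_1}(L(p-1-r),N).$$
For the next two facts see \cite[\S2]{do} and \cite[II.3.19, II.10.5]{ja}.

\head{Fact 4.} The module $Q_r$ is a summand of $\St\ot L(r)$. It is injective
over $G_1$, with simple $G_1$-socle $L(p-1-r)$. Hence $\sigma_r(Q_j\ot Y^F)$ is
$Y$ if $j=r$, and is $0$ otherwise. For $r>0$ we have
$\ch Q_r=\chi(p-1)(z^r+z^{-r})$.

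\head{Fact 5.} We have $\St\ot\nabla(a)^F\cong\nabla(pa+p-1)$. For any $N$, the
module $\St\ot\sigma_0(N)^F$ is a summand of $N$, and for all $Y$ and $i$,
\begin{align*}
\Ext^i(\St\ot Y^F,N)&\cong\Ext^i(Y,\sigma_0N),\\
\Ext^i(N,\St\ot Y^F)&\cong\Ext^i(\sigma_0N,Y).
\end{align*}

\head{The module $N^\flat$:} For a module $N$, put
$$N^\flat=\sigma_0\big(N\ot(L(0)\oplus\cdots\oplus L(p-1))\big).$$

\begin{lem}\label{descent}
\begin{enumerate}
\item $\St\ot Y^F$ is tilting if and only if $Y$ is tilting.
\item If the weights of $N$ are $\le a$, then those of $N^\flat$ are $\le a/p$.
\item $\Ext^i(N,Q_r\ot Y^F)$ is a summand of $\Ext^i(N^\flat,Y)$, and
$\Ext^i(Q_r\ot Y^F,N)$ is a summand of $\Ext^i(Y,N^\flat)$.
\item Let $Y\ne0$. A homomorphism $f:Q_r\ot Y^F\to Q_j\ot Y_1^F$ is an
isomorphism if and only if $\sigma_r(f)$ is. If $Y$ is indecomposable, then so
is $Q_r\ot Y^F$.
\end{enumerate}
\end{lem}

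\begin{proof}
(1) By Fact 5, a good filtration of $Y$ gives one of $\St\ot Y^F$. The converse
follows from Fact 1, because
$\Ext^1(\Delta(a),Y)\cong\Ext^1(\Delta(pa+p-1),\St\ot Y^F)$. Apply this to $Y$
and to $Y^*$.

(2) By Fact 5, the weights of $\St\ot(N^\flat)^F$ are $\le a+p-1$.

(3) The module $Q_r\ot Y^F$ is a summand of $L(r)\ot\St\ot Y^F$. Move the
self-dual factor $L(r)$ to the other side and apply Fact 5.

(4) If $\sigma_r(f)$ is an isomorphism, then $j=r$, $Y_1\cong Y$, and $f$ is
injective on the $G_1$-socle. So $f$ is injective, and it is bijective for
dimension reasons. If $Y$ is indecomposable and $f$ is an idempotent
endomorphism of $Q_r\ot Y^F$, then $\sigma_r(f)$ is $1$ or $0$. Hence $f$ or
$1-f$ is invertible.
\end{proof}

\subsection{Minimal complexes}
Let $D$ be the derived category of bounded below complexes of rational
$G$-modules whose total cohomology has finite dimension. Its Grothendieck group
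is $\Z[x]$, and $\Hom_D(N,N_1[i])=\Ext^i(N,N_1)$ for modules $N,N_1$. The
complex $N[i]$ sits in degree $-i$.

\begin{defn}
A \emph{tilting class} is a full subcategory $\cA$ of modules, closed under
finite direct sums and summands, such that
\begin{enumerate}
\item $\Ext^i(A,A_1)=0$ for all $A,A_1\in\cA$ and $i>0$;
\item no proper thick subcategory of $D$ contains $\cA$.
\end{enumerate}
\end{defn}

For example, $\cT$ is a tilting class. Here (2) holds by induction on the
highest weight, as $L(b)$ occurs once in $T(b)$.

Let $\cA$ be a tilting class and $K^b(\cA)$ its bounded homotopy category. By
(1), the functor $K^b(\cA)\to D$ is fully faithful (cf. \cite[III.2]{ha}).
Idempotents split in $K^b(\cA)$, since they split in $\cA$. So the essential
image is thick, and by (2) the functor is an equivalence.

A complex is \emph{minimal} if no component of its differential between
indecomposable summands is an isomorphism. Cancelling such components, we see
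that each $Z\in D$ is represented by a bounded minimal complex with terms in
$\cA$. We call it a \emph{minimal $\cA$-complex} of $Z$.

\head{The functors $\mu_A^e$:} Let $A\in\cA$ be indecomposable. For $N\in\cA$
put $\mu_A(N)=\Hom(A,N)/\rad(A,N)$, where $\rad(A,N)$ is the space of maps
which are not split injective. This is an additive functor, and $\dim\mu_A(N)$
is the multiplicity of $A$ as a summand of $N$. Applying it termwise on
$K^b(\cA)\simeq D$ and taking cohomology in degree $e$, we get functors
$\mu_A^e$ on $D$. They turn triangles into long exact sequences.

\begin{lem}\label{minimal}
Let $\cA$ be a tilting class, $A\in\cA$ an indecomposable module, and $C$ a
minimal $\cA$-complex of $Z\in D$.
\begin{enumerate}
\item The multiplicity of $A$ in $C^e$ is $\dim\mu_A^e(Z)$.
\item The characters of the indecomposable modules in $\cA$ form a basis of
$\Z[x]$. The coefficient of $\ch A$ in $\ch Z$ is
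$\sum_e(-1)^e\dim\mu_A^e(Z)$.
\item Suppose that $A$ is a summand of $C^e$. If $C^e$ is the lowest non-zero
term, then $\Hom_D(Z,A[-e])\ne0$. If it is the highest one, then
$\Hom_D(A,Z[e])\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
The differential of $\mu_A(C)$ is zero, which gives (1). The characters in (2)
span $\Z[x]$, since $K^b(\cA)\simeq D$. The alternating sums are additive in
triangles, so they are linear forms on $\Z[x]$, and they are dual to these
characters. This proves (2). If $C^e$ is the lowest term, the projection
$C^e\to A$ is a chain map $C\to A[-e]$. By minimality it does not factor
through the differential, so it is not homotopic to zero. The other half of (3)
is dual.
\end{proof}

\section{The category $\cT_w$}\label{cat}
In this section we attach a tilting class to each product $(*)$.

\subsection{Definition and first properties}
Let $\W$ be the group of finitely supported sequences $w=(w_0,w_1,\dots)$ of
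integers. Put $w'=(w_1,w_2,\dots)$. For $a\ge0$ and $s\ge1$ put
$$w(a)=\big(\lfloor a/p\rfloor,\lfloor a/p^2\rfloor,\dots\big),\qquad
\eps_s=w(p^s)=(p^{s-1},\dots,p,1,0,\dots).$$
The $\eps_s$ form a basis of $\W$. We write $w=\sum_{s\ge1}c_s(w)\eps_s$, so
that $c_s(w)=w_{s-1}-pw_s$. In particular $c_s(w(a))$ is the digit of $p^s$ in
the base $p$ expansion of $a$. Note that $\eps_1'=0$, and
$\eps_s'=\eps_{s-1}$ for $s\ge2$.

\head{The module $M_w$:} Put
$$M_w=\bigotimes_{s\ge1}\nabla(p^s)^{\ot c_s(w)},$$
where a negative tensor power means the corresponding power of $\Delta(p^s)$.
We have $M_w^*=M_{-w}$ and $\dim M_w\equiv1\pmod p$.

\begin{defn}
$\cT_w$ is the category of modules $N$ such that $N\ot M_w^*$ is tilting.
\end{defn}

\begin{prop}\label{classes}
\begin{enumerate}
\item $\cT_w$ consists of the summands of the modules $M_w\ot T$, $T\in\cT$.
\item $\cT_0=\cT$. If $N\in\cT_w$ and $N_1\in\cT_v$, then $N^*\in\cT_{-w}$ and
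$N\ot N_1\in\cT_{w+v}$.
\item $\cT_w$ is a tilting class.
\item $\nabla(a)\in\cT_{w(a)}$ and $\Delta(a)\in\cT_{-w(a)}$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $M_w\ot M_v\cong M_{w+v}\ot T$, where $T$ is a product of modules
$\nabla(p^s)\ot\Delta(p^s)$. By Lemma \ref{key}, $T$ is tilting. Taking $v=-w$
shows that the modules described in (1) lie in $\cT_w$. Conversely, any
$N\in\cT_w$ is a summand of $M_w\ot(M_w^*\ot N)$. This proves (1), and (2)
follows.

(3) For $N,N_1\in\cT_w$ the module $N^*\ot N_1$ is tilting by (2). Hence
$\Ext^i(N,N_1)=\Ext^i(K,N^*\ot N_1)=0$ for $i>0$. A thick subcategory which
contains $M_w\ot T$ for all $T\in\cT$ contains $M_w\ot Z$ for all $Z\in D$. So
it contains $M_w\ot M_w^*\ot Z$, and therefore $Z$.

(4) Let $a=\sum_{s\ge0}d_sp^s$ be the base $p$ expansion. The composite of
comultiplication and multiplication
$$S^aE\longrightarrow\bigotimes_{s\ge0}(S^{p^s}E)^{\ot d_s}\longrightarrow S^aE$$
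is the scalar $a!/\prod_s(p^s!)^{d_s}$. This is prime to $p$, by Legendre's
formula. So $\nabla(a)$ is a summand of $M_{w(a)}\ot E^{\ot d_0}$. The
statement for $\Delta(a)$ follows from (2).
\end{proof}

\subsection{The subcategory $\cP_w$}
Let $\cP_w$ be the category of finite direct sums of modules $Q_r\ot Y^F$,
where $0\le r\le p-1$ and $Y\in\cT_{w'}$. By Lemma \ref{descent}(4), it is
closed under summands. Its indecomposable objects correspond bijectively to the
pairs $(r,Y)$ with $Y$ indecomposable. All of them have dimension divisible by
$p$.

\begin{prop}\label{frob}
$\cP_w\subset\cT_w$.
\end{prop}

\begin{proof}
Call a pair $(Y,v)$ \emph{adapted} if $\St\ot Y^F\in\cT_v$. If $(Y,v)$ is
adapted, then so is $(Y^*,-v)$, and $Y$ may be replaced by any summand. If
$(Y,v)$ and $(Y_1,u)$ are adapted, then so is $(Y\ot Y_1,v+u)$, because $\St$
is tilting and is a summand of $\St^{\ot3}$. The following pairs are adapted:

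(i) $(T,0)$ for $T\in\cT$, by Lemma \ref{descent}(1);

(ii) $(K,\eps_1)$, since $\nabla(p-1)\ot\Delta(p)$ is tilting;

(iii) $(\nabla(p^{s-1}),\eps_s)$ for $s\ge2$, since
$\St\ot\nabla(p^{s-1})^F\cong\nabla(p^s+p-1)$ and $w(p^s+p-1)=\eps_s$.

\noindent Now $M_{w'}=\bigotimes_{s\ge2}\nabla(p^{s-1})^{\ot c_s(w)}$. Hence
$(M_{w'}\ot T,w)$ is adapted for all $T\in\cT$, and so $(Y,w)$ is adapted for
all $Y\in\cT_{w'}$. Finally, $Q_r\ot Y^F$ is a summand of
$L(r)\ot\St\ot Y^F$.
\end{proof}

In the next lemma, $\mu_A^e$ refers to the class $\cT_w$ and $\mu_Y^e$ to the
class $\cT_{w'}$.

\begin{lem}\label{compare}
Let $A=Q_r\ot Y^F$, with $Y\in\cT_{w'}$ indecomposable. Let $Z$ be a bounded
complex each of whose terms has the form $Q_j\ot N^F$, for some $j$ and some
module $N$. Then $\mu_A^e(Z)\cong\mu_Y^e(\sigma_rZ)$, where $\sigma_r$ is
applied termwise.
\end{lem}

\begin{proof}
Represent $N$ by a $\cT_{w'}$-complex and apply the exact functor
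$Q_j\ot(-)^F$. This shows that each term of $Z$ lies in the essential image of
$K^b(\cP_w)$ in $D$. That image is a triangulated subcategory. So $Z$ is
isomorphic in $D$ to some $Z_1\in K^b(\cP_w)$. The terms of $Z$ and $Z_1$ are
injective over $G_1$, hence acyclic for $\sigma_r$. Therefore
$\sigma_rZ\cong\sigma_rZ_1$ in $D$. By Lemma \ref{descent}(4), the map
$f\mapsto\sigma_r(f)$ induces an isomorphism $\mu_A\cong\mu_Y\circ\sigma_r$ of
functors on $\cP_w$. Apply it to $Z_1$.
\end{proof}

\section{The complex $R$}\label{complex}

\subsection{The objects $\sH_\alpha$}
To treat $\nabla(a)$ and $\Delta(a)$ together, we define $\sH_\alpha\in D$ for
all $\alpha\in\Z$ by
$$\sH_0=0,\qquad \sH_\alpha=\nabla(\alpha-1),\qquad
\sH_{-\alpha}=\Delta(\alpha-1)[-1]\qquad(\alpha>0).$$
By Fact 5 and its dual,
\begin{equation}\label{wall}
\sH_{pi}\cong\St\ot\sH_i^F\qquad(i\in\Z).
\end{equation}
The remaining $\sH_\alpha$ are linked by the following sequences, which are
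standard. (Descent along the Frobenius map by sequences of this kind is used in
\cite{pa} to compute extensions between Weyl modules.)

\begin{lem}\label{ses}
For $0<r<p$ and $i\ge1$ there is an exact sequence
$$0\to\nabla(pi-r-1)\to Q_r\ot\nabla(i-1)^F\to\nabla(pi+r-1)\to0 .$$
\end{lem}

\begin{proof}
The middle term is a summand of $L(r)\ot\nabla(pi-1)$, so it has a good
filtration. Its character is
$\chi(pi-1)(z^r+z^{-r})=\chi(pi-r-1)+\chi(pi+r-1)$. Now use Fact 1.
\end{proof}

\subsection{Construction of $R$}\label{constr}
Fix $\gamma$ with $0<\gamma<p$. For $i\in\Z$, put $r_i=\gamma$ if $i$ is even
and $r_i=p-\gamma$ if $i$ is odd. Put $\alpha_i=pi+r_i$. The $\alpha_i$ are
precisely the integers congruent to $\pm\gamma$ modulo $2p$, and
$$\lfloor\alpha_i/p\rfloor=i,\qquad \alpha_{i-1}=pi-r_i,\qquad
\alpha_{-i-1}=-\alpha_i .$$
Splicing the sequences of Lemma \ref{ses} for $r=r_i$, $i\ge1$, gives a right
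resolution of $\nabla(\gamma-1)=L(\gamma-1)$. Its dual is a left resolution of
the same module. Joining the two, we get an exact complex $R$ with terms
$$R^{i-1}=Q_{r_i}\ot\nabla(i-1)^F,\qquad R^{-i}=Q_{r_i}\ot\Delta(i-1)^F
\qquad(i\ge1).$$
These terms, each placed in its own degree, are the objects
$$B_i=Q_{r_i}\ot\sH_i^F[1-i],\qquad i\ne0 .$$
We also put $B_0=0$. Let $R_{>n}$ be the subcomplex of $R$ formed by the $B_i$
with $i>n$. For $m<n$ let $R_{(m,n]}=R_{>m}/R_{>n}$.

\begin{lem}\label{R}
\begin{enumerate}
\item $R_{>n}\cong\sH_{\alpha_n}[-n]$ in $D$, for all $n\in\Z$.
\item For every $r$, the complex $\sigma_rR$ has zero differential. Thus
$\sigma_rR_{(m,n]}$ is the direct sum of the $\sH_i[1-i]$ with $m<i\le n$ and
$r_i=r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The complex $R_{>n}$ has cohomology only in its lowest degree. For $n\ge0$
this degree is $n$, and the cohomology is $\nabla(\alpha_n-1)$. For $n<0$ it is
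$n+1$, and the cohomology is
$\Delta(\alpha_{-n-1}-1)=\Delta(-\alpha_n-1)$.

(2) If $\sigma_rR^e$ is non-zero, it equals $\nabla(e)$ for $e\ge0$ and
$\Delta(-e-1)$ for $e<0$. So for $e\ne-1$ the weights of $\sigma_rR^e$ and
$\sigma_rR^{e+1}$ have opposite parity, and every map between them is zero. The
map $R^{-1}\to R^0$ is an endomorphism of $Q_{p-\gamma}$ which factors through
$L(\gamma-1)$. It is not injective, so it kills the simple $G_1$-socle.
\end{proof}

\section{The modules $T_w(b)$}\label{mods}
We first find the indecomposable modules of $\cT_w$ which do not lie in
$\cP_w$, and then obtain all the others by recursion.

\subsection{The functor $\Phi$}
Let $\Phi$ be the composite
$$D\simeq K^b(\cT)\longrightarrow K^b(\Ver).$$
It is triangulated and monoidal, so it preserves duals. As $\Ver$ is
semisimple, we may regard $\Phi(Z)$ as a graded object of $\Ver$. Since
$\Phi(Q_r)=0$, we have $\Phi(Q_r\ot N)=0$ for every module $N$. Thus $\Phi$
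kills $\cP_w$ and all the $B_i$. Hence, in the notation of \S\ref{constr},
\begin{equation}\label{phiR}
\Phi(R_{>n})\cong\Phi(R_{>0})\cong\overline{L(\gamma-1)}\qquad(n\in\Z).
\end{equation}

\begin{prop}\label{level0}
Let $w\in\W$.
\begin{enumerate}
\item For $0\le j\le p-2$ there is a unique indecomposable module
$T_w(j)\in\cT_w$ with $\Phi(T_w(j))\cong\overline{L(j)}[w_0]$.
\item Every other indecomposable module in $\cT_w$ lies in $\cP_w$.
\item Let $C$ be a minimal $\cT_w$-complex of $Z\in D$. The multiplicity of
$T_w(j)$ in $C^e$ equals the multiplicity of $\overline{L(j)}$ in degree
$e-w_0$ of $\Phi(Z)$.
\item $\dim T_w(j)\equiv(-1)^{w_0}(j+1)\pmod p$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $s\ge1$ we have $p^s+1=\alpha_n$, with $n=p^{s-1}$ and a suitable
$\gamma$. By Lemma \ref{R}(1) and \eqref{phiR}, $\Phi(\nabla(p^s))$ is non-zero
and concentrated in degree $-p^{s-1}$. As $w_0=\sum c_s(w)p^{s-1}$, we get
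$\Phi(M_w)=S[w_0]$ with $0\ne S\in\Ver$. Hence $\Phi(N)$ is concentrated in
degree $-w_0$ for all $N\in\cT_w$.

The restriction of $\Phi$ to $\cT_w$ is full. Indeed, for $N,N_1\in\cT_w$ we
have $\Hom(N,N_1)=\Hom(K,N^*\ot N_1)$, the module $N^*\ot N_1$ is tilting, and
$\Phi$ is monoidal and is full on $\cT$.

Let $N\in\cT_w$ be indecomposable. Then $\End\Phi(N)$ is a quotient of the
local ring $\End N$, so $\Phi(N)[-w_0]$ is zero or simple. Let $f:N\to N_1$ be
a map between indecomposable modules in $\cT_w$ with $\Phi(f)\ne0$. Then
$\Phi(f)$ is invertible, and its inverse is $\Phi(g)$ for some $g$. Neither
$gf$ nor $fg$ is nilpotent, so both are invertible. Thus
\begin{equation}\label{reflect}
\Phi(f)\ne0\quad\Longrightarrow\quad f\text{ is an isomorphism}.
\end{equation}
Together with fullness, this gives the uniqueness in (1). For the existence,
choose $T\in\cT$ with $\overline T\cong S^*\ot\overline{L(j)}$. Then
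$\overline{L(j)}[w_0]$ is a summand of $\Phi(M_w\ot T)$, so it is the image of
an indecomposable summand of $M_w\ot T$.

(2) By Lemma \ref{minimal}(2) for $\cT_{w'}$, the characters of the modules in
$\cP_w$ span $\sum_r\ch Q_r\cdot\Z[x]^F$. This subgroup contains the monic
polynomials $\ch Q_r\cdot\chi(b)^F$, whose degrees $pb+p-1+r$ take every value
$\ge p-1$. So it has corank at most $p-1$ in $\Z[x]$. By Lemma \ref{minimal}(2)
for $\cT_w$, at most $p-1$ indecomposable modules of $\cT_w$ lie outside
$\cP_w$. The $T_w(j)$ are $p-1$ such modules.

(3) The object $\Phi(Z)$ is an iterated extension of the objects
$\Phi(C^e)[-e]$, which are concentrated in degree $e-w_0$. So its cohomology is
computed by the complex with terms $\Phi(C^e)$. By \eqref{reflect} and
minimality, this complex has zero differential.

(4) By (2) and (3), a minimal $\cT_w$-complex of $L(j)$ consists of $T_w(j)$ in
degree $w_0$ and of modules in $\cP_w$. Compare dimensions modulo $p$.
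\end{proof}

\subsection{The classification}
Every integer $b\ge p-1$ is uniquely of the form $pb_1+p-1+r$, with $b_1\ge0$
and $0\le r\le p-1$. Here $b_1<b$.

\begin{defn}
For $b\le p-2$, let $T_w(b)$ be as in Proposition \ref{level0}. For larger $b$,
define recursively
\begin{equation}\label{donkin}
T_w(pb_1+p-1+r)=Q_r\ot T_{w'}(b_1)^F .
\end{equation}
The \emph{level} of $b$ is the integer $\ell(b)$ with
$p^{\ell(b)}\le b+1<p^{\ell(b)+1}$.
\end{defn}

For $w=0$, \eqref{donkin} is Donkin's tensor product formula (cf. \cite{do}),
so $T_0(b)=T(b)$. For other $w$, the label $b$ need not be the highest weight
of $T_w(b)$.

\begin{thm}\label{classification}
\begin{enumerate}
\item The indecomposable modules in $\cT_w$ are the $T_w(b)$, $b\ge0$.
\item $T_w(b)\cong T_v(c)$ if and only if $b=c$ and $w_s=v_s$ for all
$s\ge\ell(b)$.
\item The indecomposable summands of the products $(*)$ are precisely the
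$T_w(b)$, with $w\in\W$ and $b\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{frob} and Lemma \ref{descent}(4), each $T_w(b)$ is
indecomposable and lies in $\cT_w$. The converse follows from Proposition
\ref{level0}(2), by induction on the dimension.

(2) The dimension of $T_w(b)$ is prime to $p$ exactly when $b\le p-2$. So we
may suppose that $b,c$ are both $\ge p-1$ or both $\le p-2$. In the first case
apply the functors $\sigma_r$ to \eqref{donkin} and use induction on $b$,
noting that $\ell(pb_1+p-1+r)=\ell(b_1)+1$.

In the second case $\ell(b)=0$, and only the ``only if'' part needs proof.
Applying $\Phi$ gives $b=c$. Further, $K$ is a summand of
$T_w(b)\ot T_v(c)^*$, so $K\in\cT_u$ for $u=w-v$. As $\Phi(K)$ lies in degree
$0$, we get $u_0=0$. Also $\St\in\cT_u$, and $\Phi(\St)=0$, so $\St\in\cP_u$.
Hence $K=\sigma_0(\St)\in\cT_{u'}$. Repeating the argument gives $u=0$.

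(3) By Proposition \ref{classes}, each product $(*)$ lies in some $\cT_w$.
Conversely, by Proposition \ref{classes}(1) and Fact 2, $T_w(b)$ is a summand
of $M_w\ot E^{\ot n}$ for some $n$.
\end{proof}

\section{The Clebsch--Gordan formula}\label{formula}

\subsection{The polynomials $P_w(\alpha,\beta)$}
For $\alpha\in\Z$ and $\beta\ge1$, put $A=T_w(\beta-1)$ and
$$P_w(\alpha,\beta)=\sum_{e\in\Z}\dim\mu_A^e(\sH_\alpha)\,t^e .$$
This Laurent polynomial records the occurrences of $A$ in a minimal
$\cT_w$-complex of $\sH_\alpha$. For a Laurent polynomial $f$, we write
$[f]_{\le c}$ and $[f]_{>c}$ for the sums of its terms of degree $\le c$ and
$>c$ respectively.

Let $h$ be the highest weight of $M_{w'}$, and put $n_0=2|w_0|+h+3$.

\begin{lem}\label{ends}
Let $A\in\cP_w$ be indecomposable, and let $R$ be as in \S\ref{constr}.
\begin{enumerate}
\item If $n\ge n_0$, then $\mu_A^e(R_{>n})=0$ for $e\le w_0$.
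\item If $n\le-n_0$, then $\mu_A^e(R_{>n})=0$ for $e\ge w_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $Y\in\cT_{w'}$ is a summand of some $M_{w'}\ot T$ with $T$ tilting. So
Lemma \ref{descent}(2),(3) and Lemma \ref{bound} give the following. If the
weights of $N$ are $\le a$ and $A_1\in\cP_w$, then
\begin{equation}\label{van}
\Ext^i(N,A_1)=\Ext^i(A_1,N)=0\qquad\text{for }2i>a/p+h .
\end{equation}
Let $C$ be a minimal $\cT_w$-complex of $R_{>n}$. By \eqref{phiR} and
Proposition \ref{level0}, its terms have exactly one indecomposable summand
outside $\cP_w$, namely $T_w(\gamma-1)$ in degree $w_0$.

(1) Here $R_{>n}\cong N[-n]$, where $N=\nabla(\alpha_n-1)$ has weights
$<p(n+1)$. Let $C^e$ be the lowest non-zero term, so that $e\le w_0$. If it had
an indecomposable summand $A_1\in\cP_w$, then $\Ext^{n-e}(N,A_1)\ne0$ by Lemma
\ref{minimal}(3). This contradicts \eqref{van}, because
$2(n-e)\ge2(n-w_0)>n+1+h$. So $e=w_0$ and $C^e=T_w(\gamma-1)$, which proves
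(1).

(2) Here $R_{>n}\cong N[|n|-1]$, where $N=\Delta(-\alpha_n-1)$ has weights
$<p|n|$. Let $C^e$ be the highest non-zero term, so that $e\ge w_0$. An
indecomposable summand $A_1\in\cP_w$ of $C^e$ would give
$\Ext^{|n|-1+e}(A_1,N)\ne0$. This contradicts \eqref{van}, because
$2(|n|-1+w_0)>|n|+h$. We conclude as in (1).
\end{proof}

\begin{thm}\label{recursion}
Let $w\in\W$, $\alpha\in\Z$ and $\beta\ge1$. Put $l=\lfloor\alpha/p\rfloor$,
and write $\beta=p\beta_1+r$ with $0\le r\le p-1$.
\begin{enumerate}
\item Let $\beta_1=0$. Then $P_w(\alpha,\beta)=t^{w_0-l}$ if
$\alpha\equiv\pm\beta\pmod{2p}$, and $P_w(\alpha,\beta)=0$ otherwise.
\item Let $r=0$. Then $P_w(\alpha,\beta)=P_{w'}(\alpha/p,\beta_1)$ if
$p\mid\alpha$, and $P_w(\alpha,\beta)=0$ otherwise.
\item Let $\beta_1>0$ and $r>0$. Then
$$t^{l}P_w(\alpha,\beta)=\sum_{i\le l}\big[t^iP_{w'}(i,\beta_1)\big]_{>w_0}
+t^{-1}\sum_{i>l}\big[t^iP_{w'}(i,\beta_1)\big]_{\le w_0},$$
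where both sums run over the integers $i$ with $pi+r\equiv\pm\alpha\pmod{2p}$.
The terms with $|i|>\max(|l|,n_0)$ are zero.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $p\mid\alpha$. By \eqref{wall} we have
$\Phi(\sH_\alpha)=0$, so (1) follows from Proposition \ref{level0}(3).
Assertions (2) and (3) follow from \eqref{wall} and Lemma \ref{compare}; the
sums in (3) are empty.

Now let $p\nmid\alpha$. Choose $\gamma$ with $0<\gamma<p$ and
$\alpha\equiv\pm\gamma\pmod{2p}$. Then $\alpha=\alpha_l$ and
$\sH_\alpha\cong R_{>l}[l]$. Assertion (1) follows from \eqref{phiR} and
Proposition \ref{level0}(3).

It remains to treat $\beta_1>0$. Here
$A=T_w(\beta-1)=Q_r\ot T_{w'}(\beta_1-1)^F$. For $n\in\Z$ let $U_n$ be the
graded vector space $\bigoplus_e\mu_A^e(R_{>n})$, and let $u_n$ be its
Poincar\'e polynomial. We have to compute $u_l=t^lP_w(\alpha,\beta)$. Put
$$\rho_i=\begin{cases}t^{i-1}P_{w'}(i,\beta_1)&\text{if }r_i=r,\\
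0&\text{otherwise.}\end{cases}$$
For $m<n$, the inclusion $R_{>n}\subset R_{>m}$ induces a graded map
$U_n\to U_m$. Let $\kappa_{m,n}$ and $\lambda_{m,n}$ be the Poincar\'e
polynomials of its kernel and its cokernel. Write $\kappa_i=\kappa_{i-1,i}$ and
$\lambda_i=\lambda_{i-1,i}$.

\head{Claim:} $\kappa_{m,n}=\sum_{m<i\le n}\kappa_i$ and
$\lambda_{m,n}=\sum_{m<i\le n}\lambda_i$.

\head{Proof of Claim:} By Lemmas \ref{compare} and \ref{R}(2), the Poincar\'e
polynomial of $\bigoplus_e\mu_A^e(R_{(m,n]})$ is $\sum_{m<i\le n}\rho_i$. The
long exact sequence of the triangle $R_{>n}\to R_{>m}\to R_{(m,n]}$ therefore
gives
$$\lambda_{m,n}+t^{-1}\kappa_{m,n}=\sum_{m<i\le n}\rho_i .$$
As a special case,
\begin{equation}\label{rho}
\lambda_i+t^{-1}\kappa_i=\rho_i .
\end{equation}
The dimensions of kernels and of cokernels are subadditive under composition.
So $\kappa_{m,n}\le\sum\kappa_i$ and $\lambda_{m,n}\le\sum\lambda_i$,
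coefficient by coefficient. The two displayed identities force equality in
both, and the Claim follows.

\medskip
Take $m\le\min(l,-n_0)$ and $n\ge\max(l,n_0)$. By Lemma \ref{ends}, $U_n$ lives
in degrees $>w_0$ and $U_m$ in degrees $<w_0$. So the map $U_n\to U_m$ is zero,
and the Claim gives
$$u_n=\sum_{m<i\le n}\kappa_i,\qquad u_m=\sum_{m<i\le n}\lambda_i .$$
All coefficients here are non-negative. Hence each $\kappa_i$ involves only
degrees $>w_0$, and each $\lambda_i$ only degrees $<w_0$. The two summands in
\eqref{rho} thus occupy disjoint ranges of degrees, and
$$\kappa_i=[t\rho_i]_{>w_0},\qquad\lambda_i=t^{-1}[t\rho_i]_{\le w_0}.$$
Finally $u_{i-1}=u_i-\kappa_i+\lambda_i$, so that
$$u_l=\sum_{m<i\le l}\kappa_i+\sum_{l<i\le n}\lambda_i .$$
The left side does not depend on $m$ and $n$, so enlarging the range adds only
zero terms. If $r=0$, then all $\rho_i$ vanish, which gives (2). If $r>0$, then
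$r_i=r$ is equivalent to $pi+r\equiv\pm\alpha\pmod{2p}$, which gives (3).
\end{proof}

Each application of Theorem \ref{recursion} removes the last base $p$ digit of
$\beta$. So the theorem determines all the $P_w(\alpha,\beta)$.

\subsection{The decomposition}
We now put the preceding results together.

\begin{thm}\label{main} \textbf{(The Clebsch--Gordan formula)}
Let
$$M=\nabla(a_1)\ot\cdots\ot\nabla(a_k)\ot\Delta(a_{k+1})\ot\cdots\ot\Delta(a_d),$$
and put $w=\sum_{i\le k}w(a_i)-\sum_{i>k}w(a_i)$. Let $N$ be $M$, or more
generally any module in $\cT_w$, and write $\ch N=\sum_am_a\chi(a)$. Then
$$N\cong\bigoplus_{b\ge0}T_w(b)^{\oplus n_b},\qquad
n_b=\sum_{a\ge0}m_a\,P_w(a+1,b+1)\big|_{t=-1},$$
where the $P_w$ are given by Theorem \ref{recursion}. The modules $T_w(b)$,
$b\ge0$, are indecomposable and pairwise non-isomorphic.
\end{thm}

\begin{proof}
By Proposition \ref{classes}, $M\in\cT_w$. By Theorem \ref{classification}, $N$
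is a direct sum of modules $T_w(b)$, and these are indecomposable and pairwise
non-isomorphic. By Lemma \ref{minimal}(2), their characters are linearly
independent, and
\begin{equation}\label{inverse}
\chi(a)=\sum_{b\ge0}P_w(a+1,b+1)\big|_{t=-1}\,\ch T_w(b).
\end{equation}
Substitute this into $\ch N$ and compare coefficients.
\end{proof}

\begin{rem}
The characters of the summands are determined as well. For $b\ge p-1$,
\eqref{donkin} expresses $\ch T_w(b)$ through characters belonging to $w'$. For
$j\le p-2$, the identity \eqref{inverse} reads
$$(-1)^{w_0}\ch T_w(j)=\chi(j)-\sum_{b\ge p-1}P_w(j+1,b+1)\big|_{t=-1}\,\ch T_w(b),$$
and the sum is finite. After finitely many shifts we reach $w=0$, where
$T_0(j)=L(j)$.
\end{rem}

\begin{exa}
Let $p=2$ and $M=\nabla(2)^{\ot3}$. Then $w=(3,0,0,\dots)$ and
$\ch M=\chi(0)+3\chi(2)+2\chi(4)+\chi(6)$. For $b\ge1$ we have $T_w(b)=T(b)$,
so only $b=0,2,4,6$ can occur. Theorem \ref{recursion} gives the following
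values of $P_w(a+1,b+1)$.
$$\begin{array}{c|cccc|c}
 & a=0 & a=2 & a=4 & a=6 & n_b\\ \hline
b=0 & t^3 & t^2 & t & 1 & 1\\
b=2 & 1+t+t^2 & 1+t & t^{-1}+1 & t^{-1} & 0\\
b=4 & t & 1 & 0 & 0 & 2\\
b=6 & t^2 & t & 1 & 0 & 0
\end{array}$$
Thus $M\cong T_w(0)\oplus T(4)^{\oplus2}$. The module $T_w(0)$ has character
$\chi(6)+\chi(2)+\chi(0)$ and dimension $11$.
\end{exa}

\begin{rem}
Theorem \ref{main} applies to every summand of $M$. For a partition $\nu$ of
$d<p$, the Schur module $S_\nu(\nabla(a))$ is a summand of $\nabla(a)^{\ot d}$
and has the same character as in characteristic $0$. So the theorem decomposes
these plethysms, for every $a$. It does not cover general products involving
Frobenius twists, such as the products of simple modules in \cite{d-h}.
\end{rem}

\section{Application to the representation ring}\label{appl}
Let $\cR$ be the free abelian group on the isomorphism classes of the modules
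$T_w(b)$. By Proposition \ref{classes}(2), it is a ring under the tensor
product. We write $[N]$ for the class in $\cR$ of a direct sum $N$ of such
modules.

\subsection{A presentation for $\cR$}
Let $y_1,y_2,\dots$ be indeterminates, and put $y^w=\prod_sy_s^{c_s(w)}$. Put
$\tau_s=\chi(p^s-1)$. Then $\tau_s=\tau_1\tau_{s-1}^F$, and $\tau_{s-1}$ divides
$\tau_s$.

\begin{thm}\label{ring}
There is a ring isomorphism
$$\Z[x][y_1^{\pm1},y_2^{\pm1},\dots]\big/\big(\tau_s(y_s-1),\ s\ge1\big)
\ \xrightarrow{\ \sim\ }\ \cR$$
which takes $\ch N\cdot y^w$ to $[N]$ for all $N\in\cT_w$. In particular,
$[\nabla(a)]$ and $[\Delta(a)]$ correspond to $\chi(a)y^{w(a)}$ and
$\chi(a)y^{-w(a)}$.
\end{thm}

\begin{proof}
Let $f\in\Z[x]$ and $w\in\W$. By Lemma \ref{minimal}(2), exactly one integral
combination of the $[T_w(b)]$, $b\ge0$, has character $f$. Call it
$\psi(fy^w)$. This defines an additive surjection $\psi$ from the Laurent
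polynomial ring onto $\cR$. By Proposition \ref{classes}(2), $\psi$ is
multiplicative.

The module $\nabla(p^s-1)$ is tilting, by Fact 5 and Lemma \ref{descent}(1). It
also lies in $\cT_{\eps_s}$, by Lemma \ref{key}. Hence
$\psi(\tau_sy_s)=\psi(\tau_s)$, and $\psi$ factors through the stated quotient.

That quotient is spanned by the elements $\ch T_w(b)\cdot y^w$, and $\psi$
takes them to the basis elements $[T_w(b)]$. It remains to show that two of
them with the same image are equal. Suppose $T_w(b)\cong T_v(b)$. By Theorem
\ref{classification}(2), $c_s(w)=c_s(v)$ for $s>\ell(b)$. By \eqref{donkin} and
induction, $\tau_{\ell(b)}$ divides $\ch T_w(b)$. So in the quotient,
multiplication by $y_s$ fixes $\ch T_w(b)$ for all $s\le\ell(b)$. Therefore
$\ch T_w(b)\cdot y^w=\ch T_v(b)\cdot y^v$ there.
\end{proof}

\begin{cor}
Let $M$ and $w$ be as in Theorem \ref{main}. If $w=0$, then $M$ is tilting. If
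$w\ne0$, let $s$ be the largest index with $c_s(w)\ne0$. Then the following are
equivalent:
\begin{enumerate}
\item $M$ is tilting;
\item $M$ is self-dual;
\item $p^s$ divides $a_i+1$ for some $i$.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement is clear, and (1) implies (2) by Fact 2. Put
$f=\ch M=\prod\chi(a_i)$ and $\xi=2\cos(\pi/p^s)$. The polynomial $\chi(a)$
vanishes at $\xi$ if and only if $p^s\mid a+1$, and in that case $\tau_s$
divides $\chi(a)$.

Assume (2). Then $fy^w=fy^{-w}$ in $\cR$. There is a homomorphism
$\cR\to\mathbb{R}$ with $x\mapsto\xi$, $y_s\mapsto2$, and $y_j\mapsto1$ for
$j\ne s$. Applying it gives $f(\xi)=0$, which is (3).

Assume (3). Then $\tau_s$ divides $f$, so $[M]=fy^w=f$ is a combination of
classes of tilting modules. By the Krull--Schmidt theorem, $M$ is tilting.
\end{proof}

\subsection{The summands of dimension prime to $p$}
These are the $T_w(j)$ with $w\in\W$ and $0\le j\le p-2$. By Theorem
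\ref{classification}(2), they are pairwise non-isomorphic.

\begin{prop}\label{fusion}
For $0\le i,j\le p-2$ and $v,w\in\W$,
$$T_v(i)\ot T_w(j)\cong A\oplus\bigoplus_lT_{v+w}(l),$$
where $A\in\cP_{v+w}$ and $l$ runs over the integers satisfying
\eqref{verlinde}. Hence the quotient of $\cR$ by the span of the indecomposable
modules of dimension divisible by $p$ is the group ring of $\W$ over the
Grothendieck ring of $\Ver$.
\end{prop}

\begin{proof}
The product lies in $\cT_{v+w}$, and $\Phi$ takes it to
$\big(\overline{L(i)}\ot\overline{L(j)}\big)[v_0+w_0]$. Apply Proposition
\ref{level0} and Fact 3.
\end{proof}

This quotient is the Grothendieck ring of the semisimplification, in the sense
of \cite{e-o}, of the tensor category generated by the $\nabla(a)$ and
$\Delta(a)$.

\section{Results for modules with tilting endomorphism algebra}\label{conv}
We finally show that the categories $\cT_w$ account for all modules $N$ such
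that $\End_K(N)=N\ot N^*$ is tilting. This is an analogue for $SL_2$ of Dade's
classification \cite{da} of the endo-permutation modules of abelian $p$-groups.

\begin{thm}\label{endo}
For a module $N$, the product $N\ot N^*$ is tilting if and only if $N\in\cT_w$
for some $w\in\W$. In particular, the indecomposable modules with this property
are the $T_w(b)$.
\end{thm}

\begin{proof}
The ``if'' part is Proposition \ref{classes}(2). For the converse we may
suppose $N\ne0$, and we use induction on its highest weight $a$. If $a=0$, then
$G$ acts trivially and $N\in\cT_0$.

Let $a>0$. By Fact 5, $\St\ot(N^\flat)^F$ is a summand of the product of $N$
with a tilting module. Hence $\St^{\ot2}\ot(N^\flat\ot N^{\flat*})^F$ is
tilting. Tensoring with $\St$ and passing to a summand, we find that
$\St\ot(N^\flat\ot N^{\flat*})^F$ is tilting. By Lemma \ref{descent}(1), so is
$N^\flat\ot N^{\flat*}$. The weights of $N^\flat$ are $\le a/p<a$, so
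$N^\flat\in\cT_u$ for some $u\in\W$.

The graded object $\Phi(N)\ot\Phi(N)^*$ is concentrated in degree $0$. By Fact
3, $\Phi(N)$ is therefore concentrated in a single degree, say $-w_0$. (If
$\Phi(N)=0$, take $w_0=0$.) Put $w=(w_0,u_0,u_1,\dots)$, so that $w'=u$. Let
$C$ be a minimal $\cT_w$-complex of $N$. By Proposition \ref{level0}(2),(3),
we have $C^e\in\cP_w$ for $e\ne0$.

Since $N^\flat\in\cT_{w'}$, Lemma \ref{descent}(3) gives
$\Ext^i(N,A)=\Ext^i(A,N)=0$ for all $A\in\cP_w$ and $i>0$. By Lemma
\ref{minimal}(3), the lowest term of $C$ cannot have negative degree, and the
highest term cannot have positive degree. Thus $N\cong C^0\in\cT_w$.
\end{proof}

\end{document}
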